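# Condensation and the full phase diagram of the random turn walk on a half line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the van de Leur–Orlov walk of hard core particles on $1,2,3,\dots$, with creation at the origin and hopping rate $rn^{1-\beta}$. Its asymptotic density was derived by a formal saddle point method for $0<\beta<2$, and the range $\beta>2$ was left open. We determine the large time configuration rigorously for every real $\beta$. For $\beta>2$ a packed block forms at the origin, and we find its length and the density outside it in closed form. The transitions at $\beta=0$ and $\beta=1$ are of first order, while the one at $\beta=2$ is of fourth order. In the condensed phase the number of particles has bounded fluctuations, with a discrete Gaussian law.

## 1 Introduction

In Fisher's random turn models [1], exactly one of a family of hard core particles moves at each step. Van de Leur and Orlov [2] placed such particles on a half line and allowed them to be created and removed at its end. This paper concerns the large time behaviour of their system.

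**The model.** Fix $r,\kappa>0$ and $\beta\in\mathbb R$. A configuration is a strict partition $\lambda=(\lambda_1>\dots>\lambda_N>0)$, which lists the occupied sites. Each step consists of one of the following events, with the target site required to be free:

- a hop $n-1\to n$, of weight $rn^{1-\beta}$, or the reverse hop, of the reciprocal weight;
- a birth at site $1$, of weight $\kappa r$;
- a removal from site $1$, of weight $1/(2\kappa r)$.

Let $W_T(\lambda)$ be the total weight of the $T$-step paths from the empty state to $\lambda$. By [2, §2.1], it vanishes unless $m=(T-|\lambda|)/2$ is a nonnegative integer, and then

$$W_T(\lambda)=\frac{T!}{4^m\,m!}\,r^{|\lambda|}\kappa^N\prod_i\frac1{(\lambda_i!)^\beta}\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}.\tag{1}$$

We study $P_T=W_T/Z_T$, where $Z_T=\sum_\lambda W_T(\lambda)$. As in the calculations of [2], the normalization is over whole paths, not step by step. The asymptotic calculation in [2] has $\kappa=2^{-1/2}$.

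For $0<\beta<2$, a saddle point argument in [2] gives an arccosine density and a first order transition at $\beta=1$. That paper also predicts a condensate for $\beta>2$ and a singularity at $\beta=2$, but computes neither.

Subsection 2.1 proves the limit shape for all $\beta>0$, together with an expansion of $\log Z_T$ and the exact exponential cost of a misplaced particle or hole. Subsection 2.2 treats $\beta\le0$. Subsection 2.3 describes the three transitions, and Subsection 2.4 the fluctuations of the condensate. Three calculations are placed in the appendices.

The closest rigorous results concern the arccosine shape. It is known for the shifted Plancherel measure [3, 4, 5]. Degans [6] proves it for every positive power of the number of shifted standard tableaux, which includes (1) at $\beta=1$ and fixed $|\lambda|$. No condensate occurs in these ensembles.

Our energy estimates follow Logan–Shepp and Vershik–Kerov [7, 8]. Constrained equilibrium problems appear in [9, 10], and in the Douglas–Kazakov transition [11], which is of third order. For fluctuations we use exponential tilting [12] and the strategy of discrete loop equations [13]. Discrete Gaussian filling fractions in discrete $\beta$-ensembles are established in [14]. Our weight has image charges and a free number of particles, so we derive its loop equation directly and supplement it with a shift identity.

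## 2 Configurations of hard core particles at large times

**The density.** Let $K,E$ be the complete elliptic integrals of modulus $k$, and $K',E'$ those of modulus $\sqrt{1-k^2}$. For $0<\beta\le2$ put $k=0$. For $\beta>2$ let $k\in(0,1)$ be the unique root of

$$\frac{K-E}{kK}=\frac{\beta-2}{\beta}.\tag{2}$$

Set

$$b=2(1+k)^{(1-\beta)/\beta}(1-k)^{-1/\beta},\qquad a=kb,$$

$$\nu=\frac{\beta b}{2K},\qquad M=\frac{\beta(b-a)^2}8+\frac{ab}2,\qquad f=\frac{\beta M}2 .$$

Define $\sigma=1$ on $(0,a]$, $\sigma=0$ on $[b,\infty)$, and

$$\sigma(x)=\frac\beta\pi\arctan\sqrt{\frac{b^2-x^2}{x^2-a^2}}-\frac{\beta-2}\pi\arctan\left(k\sqrt{\frac{b^2-x^2}{x^2-a^2}}\right),\qquad a<x<b.\tag{3}$$

For $\beta\le2$ this gives $a=0$, $b=2$, $\sigma=\frac\beta\pi\arccos\frac x2$ and $f=\beta^2/4$. The length scale $L$ is the positive root of

$$T=ML^2+\frac{L^{2\beta}}{2r^2}.\tag{4}$$

We also put

$$G(x,y)=\log\frac{x+y}{|x-y|},\qquad V(x)=\beta(x\log x-x),\qquad \phi(x)=V(x)+\int G(x,y)\sigma(y)\,dy,$$

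$$\omega(z)=\beta\log z-\int\frac{2y\,\sigma(y)\,dy}{z^2-y^2},\qquad R(z)=\sqrt{(z^2-a^2)(z^2-b^2)}\sim z^2 .$$

**Lemma 1.** *We have $0\le\sigma\le1$, and $\sigma$ is strictly decreasing on $(a,b)$. For $x>0$, $\omega(x+i0)=\phi'(x)+i\pi\sigma(x)$, and*

$$\omega'(z)=\frac{\beta z^2-(\beta-2)ab}{zR(z)}.\tag{5}$$

*The function $\phi$ is negative on $(0,a)$, zero on $[a,b]$ and positive on $(b,\infty)$. It is monotone on each of at most three intervals covering $(0,\infty)$. Finally,*

$$\int\sigma=\nu,\qquad \int x\sigma=M,\qquad \frac12\iint G\sigma\sigma+\int V\sigma=-f .$$

The proof is in Appendix A.1. Below, $c$ and $C$ denote positive constants independent of $T$, and $T$ is large.

### 2.1 Asymptotic configuration for $\beta>0$

Call a site $s$ a *defect* if it is empty with $s<aL$, or occupied with $s>bL$. Write $\Delta=\sqrt{L\log L}$.

**Theorem 1.** *Let $\beta>0$.*

*(a) The normalization function satisfies*

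$$\log Z_T=\log T!+T\log\frac r{L^\beta}+\frac{L^{2\beta}}{4r^2}+fL^2+\frac{1-\beta}2\,\nu L\log L+O(L).$$

*(b) For every $A$ there is $C$ such that, with probability at least $1-e^{-AL}$,*

$$\sup_{x\ge0}\Big|\#\{i:\lambda_i>xL\}-L\int_x^\infty\sigma\Big|\le C\Delta,\qquad \lambda_1\le CL.\tag{6}$$

*(c) Uniformly for $s/L$ in compact subsets of $(0,a)\cup(b,\infty)$,*

$$P_T(s\text{ is a defect})=\exp\big(-L|\phi(s/L)|+O(\Delta\log L)\big).$$

*In particular $N/L\to\nu$, $|\lambda|/L^2\to M$ and $\lambda_1/L\to b$ in probability. Parts (a) and (b) are uniform for $\beta$ in compact subsets of $(0,\infty)$.*

*Proof.* **Step 1: a Poisson factor.** Put $\theta=L^{2\beta}/(4r^2)$ and $\pi_\theta(m)=e^{-\theta}\theta^m/m!$. Then (1) reads

$$W_T(\lambda)=T!\,(r/L^\beta)^Te^\theta\,\pi_\theta(m)\,w(\lambda),\qquad w(\lambda)=\kappa^N\prod_i\Big(\frac{L^{\lambda_i}}{\lambda_i!}\Big)^\beta\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}.\tag{7}$$

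**Step 2: the energy.** Let $|\lambda|\le T$, and let $\chi$ be the indicator of the union of the cells $[\lambda_i-\frac12,\lambda_i+\frac12]$. Put

$$\eta(x)=\chi(x)-\sigma(x/L),\qquad g(x)=\int_x^\infty\eta,$$

$$\mathcal E_1=\frac12\iint G\eta\eta,\qquad \mathcal E_2=\int L\phi(x/L)\eta(x)\,dx,\qquad \mathcal E=\mathcal E_1+\mathcal E_2 .$$

The average of $G$ over two distinct cells is $G(\lambda_i,\lambda_j)+O((\lambda_i-\lambda_j)^{-2})$. Over the square of one cell it is $\log\lambda_i+O(1)$. By Stirling's formula, $\beta\log(L^n/n!)$ is minus the integral of $LV(x/L)$ over the cell of $n$, minus $\frac\beta2\log n$, plus $O(1)$. Expanding about $\sigma(x/L)$ and using Lemma 1, we get

$$\log w(\lambda)=fL^2-\mathcal E+\frac{1-\beta}2\sum_i\log\lambda_i+O(N).\tag{8}$$

The integrand of $\mathcal E_2$ is nonnegative by Lemma 1. Since $\phi(x)\ge V(x)\ge x$ for large $x$,

$$|\lambda|\le CL^2+\mathcal E_2,\qquad \lambda_1\le CL+\mathcal E_2.\tag{9}$$

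Next, $G(x,y)=2\int_0^\infty t^{-1}\sin tx\,\sin ty\,dt$. With $\hat g(t)=\int_0^\infty g(x)\cos tx\,dx$, this and Plancherel's theorem give

$$0\le\mathcal E_1=\int_0^\infty t\,\hat g(t)^2dt\le\frac\pi2\|g\|_2\|\eta\|_2.\tag{10}$$

We have $\|g\|_1\le2T$ and $\|t\hat g\|_2^2=\frac\pi2\|\eta\|_2^2\le CT$. Split $\int|\hat g|$ at $1/T$ and $T$, and apply Cauchy–Schwarz to the last two pieces. Since $\log T\asymp\log L$, this yields

$$\|g\|_\infty\le C+C\sqrt{\mathcal E_1\log L}.\tag{11}$$

Now $N=\nu L+g(0)$. Both $N$ and $\sum_i|\log(\lambda_i/L)|$ are at most $L+|\lambda|/L$. With $F=fL^2+\frac{1-\beta}2\nu L\log L$, formulas (8), (9) and (11) therefore give

$$|\log w(\lambda)-F+\mathcal E|\le\tfrac12\mathcal E+CL.\tag{12}$$

There are at most $e^{C\sqrt n}$ strict partitions of size at most $n$. By (9), at most $e^{C\sqrt{L^2+t}}$ of them have $\mathcal E\le t$. Hence

$$\sum_{\lambda:\ \mathcal E\ge t}w(\lambda)\le e^{F+CL-t/4},\qquad t\ge0.\tag{13}$$

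**Step 3: a trial configuration.** Let $h(x)=\int_x^\infty\sigma(y/L)\,dy$. This function is nonincreasing and 1-Lipschitz, so there is a strict partition with $\#\{i:\lambda_i\ge n\}=\lfloor h(n)\rfloor$ for all $n\ge1$. Its size lies in $[ML^2-CL,ML^2]$.

Increase its first part by $O(L)$ so that its size becomes $T-2\lfloor\theta\rfloor$. This is possible by (4). The resulting $g$ is bounded and supported in $[0,CL]$. Thus $\mathcal E_1=O(L)$ by (10). Also $\mathcal E_2=\int\phi'(x/L)g(x)\,dx=O(L)$, because $\phi(0)=0$ and $\phi$ has locally bounded variation.

Since $\pi_\theta(\lfloor\theta\rfloor)\ge L^{-C}$, this configuration has $\pi_\theta(m)w\ge e^{F-CL}$. Together with (13) and $\pi_\theta\le1$, this proves (a) and the bound $P_T(\mathcal E\ge t)\le e^{CL-t/4}$. Part (b) follows from (9) and (11). All constants so far are locally uniform in $\beta$.

**Step 4: defects.** Call $\lambda$ *good* if it satisfies (6). For good $\lambda$ and an empty site $s\le CL$,

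$$\log\frac{w(\lambda\cup s)}{w(\lambda)}=\log\kappa+\beta\log\frac{L^s}{s!}-\sum_iG(s,\lambda_i)=-L\phi(s/L)+O(\Delta\log L).\tag{14}$$

Indeed, the sum equals $\int G(s,y)\chi(y)\,dy+O(1)$. The cell of $s$ contributes $O(\log L)$ to $\int G(s,y)\eta(y)\,dy$. Outside that cell $G(s,\cdot)$ has variation $O(\log L)$, and we integrate by parts against $g=O(\Delta)$.

We now change the state of $s$ while preserving $|\lambda|$. Fix $[y_0,y_0+4\epsilon]\subset(a,b)$, and put $J=(y_0L,(y_0+\epsilon)L]$ and $t_0=\lceil\epsilon L\rceil$. For an integer $t\in[t_0,2t_0)$, a good configuration has more particles in $J$ than in $J+t$, because $\sigma$ is strictly decreasing. So some particle of $J$ can jump by exactly $t$ to an empty site.

Flip the state of $s$. Delete a bounded number of particles from $J$, so that the size falls short of its original value by an amount in $[t_0,CL]$. This deficit is a sum of boundedly many integers from $[t_0,2t_0)$, so boundedly many jumps restore the size.

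All intermediate configurations are good, with a slightly larger $C$. Apart from the flip, all changes occur where $\phi=0$. By (14), the operation multiplies $W_T$ by $\exp(L|\phi(s/L)|+O(\Delta\log L))$ when it removes a defect, and by the reciprocal when it creates one. It is at most $L^C$-to-one.

Removing a defect gives the upper bound in (c), once $A$ is chosen larger than the relevant values of $|\phi|$. Good configurations without a defect at $s$ then have probability at least $1/2$. Creating a defect in them gives the lower bound. ∎

The same proof gives (b) and (c) for the probability measure $Q$ proportional to $w$ on $\{|\lambda|\le T\}$. We shall use this in Subsection 2.4.

### 2.2 Asymptotic configuration for $\beta\le0$

**Theorem 2.** *If $\beta<0$, then $P_T(\lambda=(T))\to1$, so $Z_T\sim\kappa r^T(T!)^{1-\beta}$. If $\beta=0$ and $\ell=\log T$, then*

$$\log Z_T=\log T!+T\log r+\frac{\ell^3}{3\pi^2}+O(\ell^2\log\ell),$$

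*and with probability tending to one*

$$\sup_{0\le u\le\ell}\Big|\#\{i:\log\lambda_i\le u\}-\frac{u^2}{\pi^2}\Big|\le C\ell^{3/2}\sqrt{\log\ell}.$$

*In particular, $N\sim\pi^{-2}\log^2T$ at $\beta=0$.*

*Proof.* Let $\beta<0$ and $j=T-\lambda_1$. The total of $W_T(\lambda)/W_T((T))$ at a given $j\ge1$ is at most

$$e^{C\sqrt j}\max\Big(\prod_i\lambda_i!\big/T!\Big)^{|\beta|}.$$

For $j\le T/2$ the bracket is at most $\binom Tj^{-1}\le(j/T)^j$. The sum over these $j$ tends to zero by dominated convergence.

For $j>T/2$, add $2m$ parts equal to $1$ and split the parts into two groups, each of total at least $T/4$. The bracket is then at most $e^{-cT}$. This proves the first assertion.

Let $\beta=0$. Formula (7) holds with $\theta=1/(4r^2)$. In the variables $u_i=\log\lambda_i$ the pair energy is

$$G_0(u)=\log\coth\frac{|u|}2=2\sum_{n\text{ odd}}\frac{e^{-n|u|}}n,\qquad \int_{\mathbb R}G_0=\frac{\pi^2}2 .$$

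Let $G_\ell\le G_0$ be the part of the sum with $n\le\ell$. It is positive definite, with $G_\ell(0)=O(\log\ell)$ and $\int G_\ell=\pi^2/2-O(1/\ell)$. Write $\|\mu\|^2=\iint G_\ell(u-v)\,d\mu\,d\mu$.

Take $\rho(u)=2u/\pi^2$ on $[0,\ell+\log\ell]$ and zero elsewhere. Then

$$G_\ell*\rho(u)\ge u-C\quad(0\le u\le\ell),\qquad \tfrac12\|\rho\|^2\le\frac{\pi^2}4\int\rho^2=\frac{\ell^3}{3\pi^2}+O(\ell^2\log\ell).$$

Put $\Xi=\sum_i\delta_{u_i}$ and $D=\|\Xi-\rho\|$. The term $n=1$ of $G_\ell$ gives $|\int\psi\,d(\Xi-\rho)|^2\le\frac14D^2\int(\psi^2+\psi'^2)$. Using trapezoids $\psi$ with ramps of unit length, we obtain

$$\big|\Xi[0,u]-u^2/\pi^2\big|\le C\ell+C\sqrt\ell\,D,\qquad 0\le u\le\ell.\tag{15}$$

Expanding $\|\Xi\|^2$ about $\rho$ gives

$$\sum_{i<j}G_0(u_i-u_j)\ge\frac{D^2}2+\sum_iu_i-\frac{\ell^3}{3\pi^2}-C(\ell^2+N)\log\ell .$$

Bounding $N$ by (15), we arrive at

$$w(\lambda)\le\exp\Big(\frac{\ell^3}{3\pi^2}+C\ell^2\log\ell-\frac{D^2}4\Big)\prod_i\frac1{\ell\lambda_i}.\tag{16}$$

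The last product has a bounded sum over all strict partitions with parts at most $T$.

For the lower bound, put $v_i=\pi\sqrt i$. For each $i$ with $3\log\ell\le v_i\le\ell-3\log\ell$, choose a part with logarithm $u_i\in[v_i,v_i+1/\ell]$. There are at least $e^{v_i}/(2\ell)$ choices. For $j<i$ we have $u_i-u_j\ge(i-j-\frac12)\pi^2/(2v_i)$. Convexity of $G_0$ on $(0,\infty)$ then gives $\sum_{j<i}G_0(u_i-u_j)\le v_i/2$.

Add one more part to make the size $T$. It exceeds $T/2$, and its interaction with the other parts is $O(1)$. The total $w$-weight of these configurations is at least

$$\exp\Big(\sum_i\frac{v_i}2-C\ell^2\log\ell\Big)\ge\exp\Big(\frac{\ell^3}{3\pi^2}-C'\ell^2\log\ell\Big).$$

With (16), this proves the formula for $Z_T$. It also shows that $D^2\le C\ell^2\log\ell$ with probability tending to one, and (15) finishes the proof. ∎

### 2.3 The three phase transitions

**Theorem 3.** *(a) For every real $\beta$,*

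$$\lim_{T\to\infty}\frac{\log Z_T}{T\log T}=\max\Big\{1-\beta,\ 1-\frac\beta2,\ \frac12\Big\}.$$

*The derivative of this function jumps at $\beta=0$ and $\beta=1$.*

*(b) If $\beta=1+s/\log T$ with $s$ fixed, then $|\lambda|/T\to r^2/(r^2+e^s)$ in probability.*

*(c) Let $W_T^0=2^{-T}T!/\Gamma(T/2+1)$, which for even $T$ is the weight of returning to the empty state. For $\beta>1$,*

$$\lim_{T\to\infty}(2r^2T)^{-1/\beta}\log\frac{Z_T}{W_T^0}=f(\beta).$$

*The function $f$ is analytic on each side of $2$, and*

$$f(\beta)=\frac{\beta^2}4-\frac{(\beta-2)_+^4}{12}+O\big((\beta-2)_+^5\big).$$

*Thus $f$ is $C^3$, and its fourth derivative jumps from $0$ to $-2$ at $\beta=2$.*

For $1<\beta<2$, part (c) replaces the coefficient $\beta(\beta-1)/4$ printed in [2] by $\beta^2/4$.

*Proof.* Part (a) follows from Theorems 1(a) and 2, since $\log L/\log T\to1/(2\max(1,\beta))$ for $\beta>0$.

In (b) we have $2M\to1$ and $L^{2\beta-2}\to e^s$. The claim follows from (4) and the uniformity in Theorem 1(b).

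For (c), write $T\log(r/L^\beta)+\theta=-\frac T2\log(4\theta)+\theta$. The right side is stationary at $\theta=T/2$, and $\theta-T/2=O(L^2)$. By Stirling's formula it therefore equals $\log(W^0_T/T!)+O(L^4/T+\log T)$. As $L^2\sim(2r^2T)^{1/\beta}=o(T)$, Theorem 1(a) gives the limit.

For $\beta>2$ put $\delta=(\beta-2)/\beta$ and $t=\log\frac{1+k}{1-k}$. Then $\frac{b+a}2=e^{t(1-\delta)/2}$ and $\frac{b-a}2=e^{-t(1+\delta)/2}$. Hence

$$4f/\beta^2=e^{-t\delta}(\cosh t-\delta\sinh t).$$

By Appendix A.1, $k$ is an analytic function of $\delta\in(-1,1)$. Equation (2) reads $\delta=k/2+k^3/16+O(k^5)$, so $t=4\delta+\frac{10}3\delta^3+O(\delta^5)$. Consequently

$$\log\frac{4f}{\beta^2}=\frac t2(t-4\delta)-\frac{t^4}{12}+\frac{\delta t^3}3-\frac{\delta^2t^2}2+O(\delta^6)=-\frac43\delta^4+O(\delta^6),$$

which is the stated expansion. ∎

### 2.4 The condensate and its fluctuations

Let $\beta>2$, and put

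$$\tau=\frac{\pi K}{K'},\qquad \langle\xi\rangle=\frac b{K'}\int_a^b\frac{\xi(x)\,dx}{|R(x)|},\qquad\text{so that }\langle1\rangle=1 .$$

**Theorem 4.** *(a) For each $\epsilon>0$, all sites up to $(a-\epsilon)L$ are occupied with probability tending to one.*

*(b) There are deterministic numbers $x_T=\nu L-\frac{\beta-1}{2\tau}\log L+O(1)$ such that*

$$\sum_{j\in\mathbb Z}\left|P_T(N=j)-\frac{e^{-\tau(j-x_T)^2/2}}{\sum_{n\in\mathbb Z}e^{-\tau(n-x_T)^2/2}}\right|\longrightarrow0 .$$

*(c) For $\xi$ real analytic near $[0,b]$, the variable*

$$\sum_i\xi(\lambda_i/L)-L\int\xi\sigma-(N-\nu L)\langle\xi\rangle$$

*converges to a Gaussian law, possibly degenerate, and is asymptotically independent of $N$.*

The proof uses a version of Kerov's interlacing function for strict partitions (compare [15]):

$$\Phi(\zeta)=\prod_i\frac{\zeta^2-(\lambda_i-\frac12)^2}{\zeta^2-(\lambda_i+\frac12)^2}=\exp\int\frac{2x\,\chi(x)\,dx}{\zeta^2-x^2}.$$

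If a particle hops from $x$ to $x+1$, and $\Pi$ denotes this product over the other particles at $\zeta=x+\frac12$, then

$$w(\text{after})/w(\text{before})=\big(L/(x+1)\big)^\beta\,\Pi.\tag{17}$$

*Proof.* **Step 1: reduction to $Q$.** Let $\lambda^+$ be $\lambda$ with $\lambda_1$ increased by one. For this hop, each factor of $\Pi$ decreases as $\zeta$ increases beyond $\lambda_1$. So for good $\lambda$ with $\lambda_1<(b+\epsilon)L$ we may bound $\Pi$ below by its value at $\zeta=(b+2\epsilon)L$. This gives

$$w(\lambda^+)/w(\lambda)\ge e^{-\omega(b+2\epsilon)}-o(1).$$

Since $\omega(b)=0$ and $\lambda\mapsto\lambda^+$ is injective, the image of $Q$ under this map is $o(1)$-close to $Q$ in total variation. The map changes the parity of $|\lambda|$, preserves $N$, and changes the statistic in (c) by $O(1/L)$. Thus each parity has $Q$-probability $\frac12+o(1)$, and conditioning on the parity does not affect the limits in question.

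For good $\lambda$ we have $m-\theta=O(L\Delta)=o(\sqrt\theta)$, so $\pi_\theta(m)\sim(2\pi\theta)^{-1/2}$. By (7), $P_T$ is $o(1)$-close to $Q$ conditioned on $|\lambda|\equiv T \pmod 2$. It is therefore enough to prove the theorem for $Q$.

**Step 2: holes near the origin.** Suppose that $\lambda_1\le n=\lfloor CL\rfloor$ and that $s\le n$ is empty. Then

$$\prod_i\frac{\lambda_i+s}{|\lambda_i-s|}\le\prod_{1\le y\le n,\ y\ne s}\frac{y+s}{|y-s|}=\frac{(n+s)!}{2(s!)^2(n-s)!}\le\frac{(2n)^{2s}}{(s!)^2}.$$

Filling $s$ thus multiplies $w$ by at least $\kappa\,(c(L/s)^{\beta-2})^s$. For small $\epsilon$, the reciprocals of these numbers have sum $o(1)$ over $1\le s\le\epsilon L$. Theorem 1(c) covers the remaining sites, and (a) follows.

**Step 3: conditioned and tilted measures.** Take $a'<a$ and $b'>b$ close to $a$ and $b$, and put $s_-=\lfloor a'L\rfloor$, $s_+=\lfloor b'L\rfloor$. Let $\Omega$ be the event that all sites $\le s_-$ are occupied and all sites $>s_+$ are empty. Then $Q(\Omega)\to1$.

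A *test function* is a function holomorphic near $[a',b']$ and real on the real axis. Estimates below are uniform over test functions bounded by a fixed constant on a fixed neighbourhood. On $\Omega$ put

$$X_\xi=\int_{s_-+1/2}^{s_++1/2}\xi(x/L)\eta(x)\,dx,\qquad u(z)=\int_{s_-+1/2}^{s_++1/2}\frac{2(x/L)\,\eta(x)\,dx}{z^2-(x/L)^2},\qquad Y=\oint_{\gamma_0}|u|\,|dz| .$$

Here $\gamma_0$ closely surrounds $[a',b']$ inside the domain of the test functions. We have $X_\xi=\frac1{2\pi i}\oint_{\gamma_0}\xi u\,dz=O(Y)$. Also $Y\le CL$ always, and $Y\le C\Delta$ on good configurations.

Let $p_j=Q(N=j\mid\Omega)$ and $d=j-\nu L$. Call $j$ *admissible* if $p_j\ge e^{-L^{3/4}}$; then $|d|\le C\Delta$. Let $\mathbb E_{j,\psi}$ refer to $Q(\,\cdot\mid\Omega,N=j)$ tilted by $e^{X_\psi}$.

For admissible $j$, the tilted probability of not being good is at most $e^{-AL}$, with $A$ as large as we wish, by Theorem 1(b). The tilt is $e^{o(L)}$ on good configurations. Hence, by Theorem 1(c), a defect at $s_-+1$ or $s_+$ has tilted probability at most $e^{-cL}$.

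The following two lemmas are proved in Appendices A.2 and A.3.

**Lemma 2.** *There are a linear functional $\mathfrak m$ and a bilinear functional $\mathfrak b$, independent of $L$ and $j$ and bounded on the families above, such that for admissible $j$*

$$\mathbb E_{j,\psi}X_\xi=d\langle\xi\rangle+\mathfrak m(\xi)+\mathfrak b(\xi,\psi)+O\big(L^{-1}\mathbb E_{j,\psi}(1+Y^2)\big).$$

**Lemma 3.** *Let $S\lambda=(\lambda_1+1,\dots,\lambda_N+1,1)$ and $\xi_0(x)=-\beta\log x-2\int\frac{\sigma(y)\,dy}{x+y}$. Then $\langle\xi_0\rangle=-\tau$, and on $\Omega$*

$$\log\frac{w(S\lambda)}{w(\lambda)}=c_L+X_{\xi_0}+O\Big(\frac{1+Y^2}L\Big),$$

*where $c_L=\frac{1-\beta}2\log L+O(1)$ is deterministic.*

**Step 4: improving the error.** The error in Lemma 2 is $O(\log L)$, since $Y\le C\Delta$ on good configurations. Therefore

$$\log\mathbb E_{j,\psi}e^{X_\xi}=\int_0^1\mathbb E_{j,\psi+t\xi}X_\xi\,dt=d\langle\xi\rangle+O(\log L).\tag{18}$$

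For $z\in\gamma_0$, the variables $\pm\operatorname{Re}u(z)$ and $\pm\operatorname{Im}u(z)$ have the form $X_\xi$, with $\xi$ a test function on a smaller neighbourhood. Applying (18) to them and using Jensen's inequality gives $\mathbb E_{j,\psi}e^{cY}\le e^{C(|d|+\log L)}$.

If $|d|\le\log^2L$, it follows that $Y\le L^{1/4}$ outside an event of probability $e^{-cL^{1/4}}$. The error in Lemma 2 is then $O(L^{-1/2})$, and

$$\log\mathbb E_{j,0}e^{X_\xi}=d\langle\xi\rangle+\mathfrak m(\xi)+\tfrac12\mathfrak b(\xi,\xi)+O(L^{-1/2}).\tag{19}$$

**Step 5: the number of particles.** The map $S$ is a bijection from $\Omega\cap\{N=j,\ s_+\notin\lambda\}$ onto $\Omega\cap\{N=j+1,\ s_-+1\in\lambda\}$. Hence

$$p_{j+1}=p_j\,\mathbb E_{j,0}\Big[\frac{w(S\lambda)}{w(\lambda)}1_{s_+\notin\lambda}\Big]+O(e^{-cL}).\tag{20}$$

On good configurations the ratio is $e^{O(\Delta)}$. Applying $S$ and its inverse shows that every integer within $3\log^2L$ of a value $j$ with $p_j\ge L^{-2}$ is admissible.

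For admissible $j$, formulas (18), (20) and Lemma 3 give $\log(p_{j+1}/p_j)=-\tau d+O(\log L)$. If $p_j\ge L^{-2}$, apply this at $j$ and $j-1$, using $p_{j\pm1}\le1$. We obtain $|d|\le C\log L$.

On $\Omega$, $N$ takes only $O(L)$ values. So the range $|d|\le\log^2L$ carries probability $1-O(1/L)$ and consists of admissible values.

In this range, the remainder in Lemma 3 contributes a factor $1+O(L^{-1/2})$ to (20). Indeed, its exponential is $1+O(L^{-1/2})$ when $Y\le L^{1/4}$, at most $L^C$ on good configurations, and at most $e^{CL}$ always. By (19),

$$\log\frac{p_{j+1}}{p_j}=-\tau\Big(j+\frac12-x_T\Big)+O(L^{-1/2}),\qquad x_T=\nu L+\frac12+\frac{c_L+\mathfrak m(\xi_0)+\frac12\mathfrak b(\xi_0,\xi_0)}\tau .$$

Summing over $j$ proves (b).

On $\Omega$, the statistic in (c) equals $X_\xi-d\langle\xi\rangle-\frac12\xi(0)+O(1/L)$. Applying (19) to $t\xi$ shows that its conditional Laplace transform converges to a Gaussian one, uniformly for $|d|\le\log^2L$. This proves (c). ∎

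## Discussion

The exponent $\beta$ now has a complete phase diagram: one ballistic particle for $\beta<0$, about $\pi^{-2}\log^2T$ particles at $\beta=0$, an arccosine profile for $0<\beta\le2$, and a condensate for $\beta>2$. A fixed change of the birth parameter $\kappa$ does not alter this diagram.

The condensate opens linearly, with $a\sim2(\beta-2)$. The variance parameter of $N$ diverges at the transition:

$$\frac1\tau\sim\frac2{\pi^2}\log\frac1{\beta-2}\qquad(\beta\downarrow2).$$

This suggests that $N$ has variance of order $\log T$ for $0<\beta<2$. We have not proved this, because the loop equation then has to be controlled up to the origin. The fluctuations of $\lambda_1$ are also not treated here.

## A Appendices

### A.1 The equilibrium problem: proof of Lemma 1

The left side of (2) is $k$ times the mean of $\sin^2\vartheta$ under the weight $(1-k^2\sin^2\vartheta)^{-1/2}$ on $(0,\pi/2)$. This mean increases with $k\in(0,1)$, from $1/2$ to $1$. So the left side is an analytic bijection of $(-1,1)$ with positive derivative. For $\beta>2$ we also get $(\beta-2)/\beta<k$.

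In the open first quadrant, with principal branches, define

$$\tilde\omega(z)=\beta\log\frac{\sqrt{z^2-a^2}+\sqrt{z^2-b^2}}{\sqrt{b^2-a^2}}-(\beta-2)\log\frac{b\sqrt{z^2-a^2}+a\sqrt{z^2-b^2}}{z\sqrt{b^2-a^2}} .$$

Its imaginary part is $\beta\pi/2$ on the imaginary axis and $\pi\sigma$ on the real axis. Its real part vanishes on $(a,b)$, where both fractions have modulus one. The definition of $b$ says that $(\frac{b+a}2)^{\beta-1}\frac{b-a}2=1$, and this gives $\tilde\omega-\beta\log z\to0$ at infinity.

As a function of $z^2$, the difference $\beta\log z-\tilde\omega$ therefore extends by reflection to $\mathbb C\setminus[0,b^2]$. It vanishes at infinity, has at most a logarithmic singularity at $0$, and has imaginary part $-\pi\sigma$ on the upper side of the cut. Cauchy's formula gives $\tilde\omega=\omega$. Differentiation gives $\phi'=\operatorname{Re}\omega$ and (5).

The numerator of (5) is positive for $x>a$. Hence $\sigma$ decreases strictly on $(a,b)$ from $\min(1,\beta/2)$ to $0$, and $\phi''>0$ on $(b,\infty)$. Since $\phi(0)=0$, this settles the sign of $\phi$ for $\beta\le2$.

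For $\beta>2$ and $0<x<a$,

$$\phi''(x)=\frac{(\beta-2)ab-\beta x^2}{x|R(x)|}$$

is first positive and then negative. Also $\phi'(0+)=-\infty$ and $\phi'(a)=0$. So $\phi$ first decreases and then increases on $(0,a)$. By (2),

$$\phi(a)=-\int_0^ax\phi''\,dx=b\,[\beta(K-E)-(\beta-2)kK]=0,$$

and the sign conditions follow.

For $\beta>2$, equation (2) and Legendre's relation give

$$\int\sigma=-\int x\sigma'=\frac b\pi\,[\beta E'-(\beta-2)kK']=\frac{\beta b}{2K}.$$

For $\beta\le2$ the integral is directly $2\beta/\pi$. The coefficient of $z^{-3}$ in (5) is $4\int x\sigma$, which gives $\int x\sigma=M$.

Finally, let $\mathcal J(\rho)=\frac12\iint G\rho\rho+\int V\rho$. The signs of $\phi$ and the positive definiteness of $G$ show that $\sigma$ minimizes $\mathcal J$ among compactly supported $0\le\rho\le1$. Since

$$\mathcal J(\sigma(\cdot/t))=t^2\big(\mathcal J(\sigma)+\beta M\log t\big),$$

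stationarity at $t=1$ gives $\mathcal J(\sigma)=-\beta M/2$. ∎

### A.2 The loop equation: proof of Lemma 2

The boundary values of $\omega$ are opposite on $(a,b)$ and differ by $2\pi i$ on $(0,a)$. So $\cosh\omega$ and $H=\sinh\omega/R$ are holomorphic near $[a,b]$. Moreover $H\ne0$ there: inside the interval because $0<\sigma<1$, and at its ends by (5). We take $a'$, $b'$ and all contours within such a neighbourhood.

Write $\mathbb E=\mathbb E_{j,\psi}$, and set

$$\varrho(\zeta)=\Big(\frac L{\zeta+\frac12}\Big)^\beta\exp\int_0^1\Big[\psi\Big(\frac{\zeta+v}L\Big)-\psi\Big(\frac{\zeta-v}L\Big)\Big]dv,$$

$$\mathcal R(\zeta)=\mathbb E\left[\frac{2\zeta}{2\zeta-1}\,\varrho\Phi+\frac{2\zeta}{2\zeta+1}\,\frac1{\varrho\Phi}-\frac{\Phi'}\Phi\right].$$

Consider $\zeta=x+\frac12$ with $s_-<x<s_+$. Let $q_+$ be the probability that $x$ is occupied and $x+1$ is empty, and $q_-$ the probability of the reverse.

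In the first case $\Phi$ has a simple pole, with residue $\frac{2\zeta-1}{2\zeta}\Pi$. In the second, $1/\Phi$ has a simple pole, with residue $-\frac{2\zeta+1}{2\zeta}\Pi^{-1}$. By (17), the hop from the first case to the second multiplies the tilted weight by $\varrho(\zeta)\Pi$. The three terms of $\mathcal R$ thus have residues

$$q_-,\qquad -q_+,\qquad q_+-q_-,$$

which cancel.

Only the poles at $x=s_\pm$ remain, and they require a defect at $s_-+1$ or $s_+$. There $\Pi=O(L)$: the factors from particles to the left are bounded by a telescoping product, and those from the right lie in $(0,1)$. These two residues are therefore $O(e^{-cL})$.

Let $\gamma$ be a contour outside $\gamma_0$. On it $|u|+|u'|\le CY$. The empty interval $(0,\frac12)$ contributes only $O(L^{-2})$ to $\log\Phi(Lz)$, so

$$\Phi(Lz)=z^\beta\exp\big(-\omega(z)+u(z)/L+O(L^{-2})\big).$$

Expanding, with $\varepsilon=L^{-1}\mathbb E(1+Y^2)$, we find

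$$\mathcal R(Lz)=2\cosh\omega-\frac{2HR}L\Big(\mathbb Eu+\psi'+\frac{1-\beta}{2z}\Big)+\frac{\omega'-\beta/z}L+O(\varepsilon/L).$$

For $v$ outside $\gamma$ in the right half plane, multiply by $Lz/(H(z)(v^2-z^2))$ and integrate over $\gamma$. The holomorphic terms drop out. As a function of $z^2$, $R\,\mathbb Eu$ is holomorphic outside the image of $\gamma$ and tends to a constant $c_\infty$ at infinity. Hence

$$R(v)\,\mathbb Eu(v)=c_\infty+\frac1{2\pi i}\oint_\gamma\Big[\frac{\omega'}{2H}-R\Big(\psi'+\frac{1-\beta}{2z}\Big)\Big]\frac{2z\,dz}{v^2-z^2}+O(\varepsilon).\tag{21}$$

Multiply (21) by $\xi(v)/R(v)$ and integrate over a slightly larger contour. This gives $\mathbb EX_\xi$, and the coefficient of $c_\infty$ in it is $\frac{K'}{\pi b}\langle\xi\rangle$. Taking $\xi=1$, for which $X_1=d+\frac12$, eliminates $c_\infty$. What remains is the formula of Lemma 2, with $\mathfrak m$ and $\mathfrak b$ given by contour integrals that do not involve $L$ or $j$. ∎

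### A.3 The shift: proof of Lemma 3

Let $n_x$ be the occupation number of site $x$. From (7),

$$\log\frac{w(S\lambda)}{w(\lambda)}=\log\kappa+\beta\log L+\sum_xn_xB(x)-\frac12\sum_{x,y}n_xn_y\log\Big(1+\frac2{x+y}\Big),\tag{22}$$

where

$$B(x)=-\beta\log\frac{x+1}L-\log\Big(1+\frac2x\Big)+\frac12\log\Big(1+\frac1x\Big).$$

Write $n_x=\bar n_x+\delta_x$, where $\bar n_x$ is the integral of $\sigma(\cdot/L)$ over the cell of $x$. On $\Omega$, $\delta_x$ vanishes unless $s_-<x\le s_+$. Because $\sigma$ has bounded variation, $\sum_x\delta_x\xi(x/L)=X_\xi+O(1/L)$ for holomorphic $\xi$.

The coefficient of $\delta_x$ in (22) is a holomorphic function of $x/L$, equal to $\xi_0+O(1/L)$. The coefficient of $\delta_x\delta_y$ is $L^{-1}$ times a bounded holomorphic function of $(x/L,y/L)$. Cauchy's formula in each variable gives the stated expansion, with $c_L$ equal to (22) evaluated at $\bar n$.

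Put $I_1=\int\sigma\log x$ and $I_2=\iint\sigma(x)\sigma(y)/(x+y)$. Since $\sigma=1$ near $0$ and the cells begin at $\frac12$, the midpoint rule gives, with errors $O(1)$,

$$\sum\bar n_x\log\frac{x+1}L=LI_1+\frac32\log L,\qquad \sum\frac{\bar n_x}x=\log L,$$

$$\sum\frac{\bar n_x\bar n_y}{x+y}=LI_2-\log L,\qquad \sum\frac{\bar n_x\bar n_y}{(x+y)^2}=\log L .$$

Thus $c_L=-L(\beta I_1+I_2)+\frac{1-\beta}2\log L+O(1)$. The first term vanishes. Indeed, the antisymmetric part of the kernel integrates to zero, so

$$\beta I_1+I_2=\int\sigma\phi'=\phi(a)-\phi(0)=0 .$$

On $(a,b)$, the equation $\phi'=0$ turns $\xi_0$ into

$$\xi_0(x)=-\mathrm{P}\!\!\int\frac{2x\,\sigma(y)\,dy}{x^2-y^2}.$$

The substitution $x^2\mapsto x$ shows that

$$\mathrm P\!\!\int_a^b\frac{2x\,dx}{(x^2-y^2)|R(x)|}=\begin{cases}\pi/|R(y)|,&0<y<a,\\0,&a<y<b.\end{cases}$$

We may interchange the integrations by the duality of the Hilbert transform, since $\sigma$ is bounded and $1/|R|\in L^{3/2}(a,b)$. This gives

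$$\langle\xi_0\rangle=-\frac{\pi b}{K'}\int_0^a\frac{dy}{|R(y)|}=-\frac{\pi K}{K'}.\qquad∎$$

## References

1. M. E. Fisher, Walks, walls, wetting, and melting, J. Stat. Phys. 34 (1984).
2. J. W. van de Leur and A. Yu. Orlov, Random turn walk on a half line with creation of particles at the origin, arXiv:0801.0066.
3. V. Ivanov, Plancherel measure on shifted Young diagrams, Amer. Math. Soc. Transl. Ser. 2, 217 (2006).
4. D. De Stavola, Asymptotic results for representation theory, arXiv:1805.04065.
5. S. Matsumoto and P. Śniady, Random strict partitions and random shifted tableaux, Selecta Math. 26 (2020).
6. M. Degans, The limit shape of strict partitions of maximal projective degree, and of random shifted diagrams, arXiv:2612.48095.
7. B. F. Logan and L. A. Shepp, A variational problem for random Young tableaux, Adv. Math. 26 (1977).
8. A. M. Vershik and S. V. Kerov, Asymptotic behavior of the maximum and generic dimensions of irreducible representations of the symmetric group, Funct. Anal. Appl. 19 (1985).
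9. P. D. Dragnev and E. B. Saff, Constrained energy problems with applications to orthogonal polynomials of a discrete variable, J. Anal. Math. 72 (1997).
10. K. Johansson, Shape fluctuations and random matrices, Comm. Math. Phys. 209 (2000).
11. M. R. Douglas and V. A. Kazakov, Large N phase transition in continuum QCD₂, Phys. Lett. B 319 (1993).
12. K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, Duke Math. J. 91 (1998).
13. A. Borodin, V. Gorin and A. Guionnet, Gaussian asymptotics of discrete β-ensembles, Publ. Math. IHÉS 125 (2017).
14. G. Borot, V. Gorin and A. Guionnet, Macroscopic asymptotics in discrete beta-ensembles and random tilings, arXiv:2601.16377.
15. L. Petrov, Random walks on strict partitions, arXiv:0904.1823.
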